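\documentclass[11pt,letterpaper]{article}
\usepackage[textwidth=160mm,textheight=220mm,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,indentfirst}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Sb}{\bar S}
\newcommand{\eK}{\varepsilon_K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\wy}{(1+y)^{\alpha-2}}

\begin{document}
\title{\bfseries Finite-time blow-up in a two-dimensional logistic chemotaxis
system with attractive sensitivities of double-exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
\textbf{Abstract.} We study the fully parabolic chemotaxis system in a disk with
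linear diffusion, the logistic source $au-bu^2$ and a signal-dependent
sensitivity. Li, Liu and Mei asked whether all solutions remain bounded when the
sensitivity grows faster than any polynomial, and proved this for a class of
repulsive sensitivities of double-exponential growth. We show that the answer is
negative for attraction. For every $b>0$ and every attractive sensitivity
$A\exp\{\beta e^{\gamma v}\}$, as well as for some slower ones, finite-time
blow-up occurs for an open set of radial data which is dense among radial data
in $L^1\times W^{1,2}$. The cells gather on a thin ring whose radius is
comparable to $\sqrt{T-t}$ and whose mass tends to zero. The same mechanism acts
for a finite time in the classical model with a large constant sensitivity
$\chi_0$. For that model we prove that the largest density reached from data of
unit size is $\exp(\chi_0^{1+o(1)})$.

\textbf{Keywords.} Chemotaxis, logistic damping, finite-time blow-up, collapsing
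ring, double-exponential sensitivity

\textbf{AMS (2020) Subject Classification.} 35B44, 35K51, 35B45, 92C17
\end{quote}

\tableofcontents

\section{Introduction and main results}
\subsection{Model and motivation}
We consider the chemotaxis system
\begin{equation}\label{model}
\begin{cases}
u_t=\Delta u+\nabla\cdot(u\chi(v)\nabla v)+au-bu^2,&x\in\Omega,\ t>0,\\
v_t=\Delta v-v+u,&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0,&x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),\quad v(x,0)=v_0(x),&x\in\Omega,
\end{cases}
\end{equation}
in a smooth bounded domain $\Omega\subset\mathbb R^2$, with $a,b>0$. The unknowns
are a cell density $u$ and a signal concentration $v$. Positive values of the
sensitivity $\chi$ describe repulsion, and negative values describe attraction.

In the plane, quadratic damping of any strength prevents blow-up when $\chi$ is
constant \cite{OTYM}, and more generally when $\chi$ and $\chi'$ are bounded
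\cite{WOrlicz}. Li, Liu and Mei \cite{LLM} asked whether this principle survives
rapid growth of the sensitivity:
\emph{for fixed $b$, are all solutions of \eqref{model} global and bounded even
if $|\chi|$ grows faster than any polynomial?}
They obtained a positive answer for $\chi\ge0$ under either of the conditions
\begin{equation}\label{LLMcond}
\chi(s)\le Ce^{bs},\qquad |\chi'(s)|\le Ce^{\frac{bs}2}(1+|\chi(s)|).
\end{equation}
The second condition admits $\chi(s)=A\exp\{\beta e^{\gamma s}\}$ for
$0<\gamma\le\frac b2$. Their proof uses the sign of $\chi$ and leaves the
attractive case open.

In this paper we answer the question in the negative. After a change of sign,
these same sensitivities produce finite-time blow-up, however large $b$ is.

\subsection{Research background}
\emph{Boundedness in two dimensions.}
For $\chi\equiv-\chi_0$, Jin and Xiang \cite{JX} made the theorem of Osaki,
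Tsujikawa, Yagi and Mimura \cite{OTYM} quantitative. For fixed $a$, $b$ and
initial data, their bound for $\|u\|_{L^\infty}$ has size $\exp(C\chi_0^2)$ as
$\chi_0\to\infty$. Xiang \cite{Xiang} showed that some sub-logistic sources also
prevent blow-up. Ahn and Hwang \cite{AH} recently proved boundedness without any
source for attractive sensitivities that tend to zero at infinity.

\emph{Blow-up and large densities in spite of damping.}
For parabolic-elliptic models, blow-up is known under subquadratic damping
\cite{Wlow,Fuest21}, under weak quadratic damping in dimensions $n\ge5$
\cite{Fuest21}, and in a disk when the damping coefficient vanishes at the center
\cite{Fuest20}. For the fully parabolic model, see also the recent preprint
\cite{recent}. Transient growth beyond any prescribed level was found in
\cite{Wcap,Lankeit,Wemerge}. We know of no earlier example of blow-up in a planar
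system of the form \eqref{model}, and of no lower bound comparable to the upper
bound of \cite{JX}.

\emph{Shape of the singularity.}
For the classical planar system without a source, the blow-up solutions of
\cite{HV,Schweyer} concentrate a fixed mass in a peak that is much narrower than
$\sqrt{T-t}$. In the parabolic-elliptic system in dimensions $n\ge3$, a fixed mass
can also collapse on a shrinking sphere. This was described by Herrero, Medina and
Vel\'azquez \cite{HMV}, and a stable construction was given by Collot, Ghoul,
Masmoudi and Nguyen \cite{CGMN}. That mechanism relies on the mass being
supercritical for the scaling. The ring found here lives in the critical
dimension, and its speed is set by the diffusion of the signal.

\subsection{Main results and proof strategy}
We write $\chi=-S$ and assume that $S\in C^\infty([0,\infty))$ satisfies
\begin{equation}\label{H1}
S(s)\to\infty,\qquad \frac{d}{ds}\bigl(\log\log S(s)\bigr)^2\to\infty
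\qquad(s\to\infty),
\end{equation}
and
\begin{equation}\label{H2}
S'(s)\le S(s)(\log S(s))^2,\qquad |S''(s)|\le S(s)^2
\qquad\text{for all large }s.
\end{equation}
When $\Omega$ is a disk centered at the origin, let $\mathcal X$ be the set of
nonnegative radial pairs in $C^0(\overline\Omega)\times W^{1,\infty}(\Omega)$,
with the topology of that space.

\begin{theorem}\label{thm1}
Let $\Omega=B_L(0)\subset\mathbb R^2$ and $a,b>0$, and let $\chi=-S$ satisfy
\eqref{H1} and \eqref{H2}. There is an open set $\mathcal B\subset\mathcal X$,
dense in $\mathcal X$ for the norm of $L^1(\Omega)\times W^{1,2}(\Omega)$, such
that every solution of \eqref{model} with data in $\mathcal B$ blows up at a
finite time $T$. Moreover, the following hold as $t\nearrow T$.
\begin{enumerate}
\item[\rm(i)] The blow-up rates are
\[
\|u(t)\|_{L^\infty(\Omega)}=\frac{1}{(T-t)\,|\log(T-t)|^{1+o(1)}},\qquad
S(v(0,t))=|\log(T-t)|^{1+o(1)}.
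\]
\item[\rm(ii)] There is a radius $R(t)$, comparable to $\sqrt{T-t}$, such that
$\int_{B_{2R(t)}}u=|\log(T-t)|^{-1+o(1)}$. For each $\varepsilon\in(0,1)$, a
fraction $1-o(1)$ of this mass lies in the annulus
$\bigl||x|-R(t)\bigr|<\varepsilon R(t)$.
\item[\rm(iii)] Both $u$ and $v$ stay bounded outside every neighborhood of the
origin.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem applies to $S(s)=A\exp\{\beta e^{\gamma s}\}$ for all
$A,\beta,\gamma>0$, and then
\[
v(0,t)=\gamma^{-1}\log\log|\log(T-t)|+O(1).
\]
For $\gamma\le\frac b2$ the second condition in \eqref{LLMcond} holds. The sign
assumption in \cite{LLM} therefore cannot be removed. The theorem also applies to
all higher towers of exponentials, and to the slower sensitivities
$S(s)=\exp\{\exp((1+s)^\vartheta)\}$ with $\vartheta>\frac12$.
\end{remark}

\begin{remark}
By density, blow-up occurs for data that are arbitrarily small in
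$L^1\times W^{1,2}$. A density statement of this kind was proved by Winkler
\cite{Wblow} for the system without a source in dimensions $n\ge3$.
\end{remark}

Our second result concerns the classical case $\chi\equiv-\chi_0$. Let
$\mathcal U(\chi_0)$ be the supremum of $\|u(t)\|_{L^\infty(\Omega)}$ over all
$t\ge0$ and all nonnegative data with
\[
\|u_0\|_{C^0(\overline\Omega)}+\|v_0\|_{C^2(\overline\Omega)}\le1,
\qquad \partial_\nu v_0=0 .
\]

\begin{theorem}\label{thm2}
Let $\Omega$ be a disk and $a,b>0$. There exist $c,C>0$ such that for all large
$\chi_0$,
\[
\exp\Bigl(\frac{c\,\chi_0}{(\log\chi_0)^2}\Bigr)\le\mathcal U(\chi_0)
\le\exp\bigl(C\chi_0\log\chi_0\bigr).
\]
The upper bound holds in every smooth bounded planar domain.
\end{theorem}

\begin{remark}
We do not claim that the growth rate in \eqref{H1} is the smallest one that allows
blow-up. In particular, the case $S(s)=e^{\gamma s}$ is not decided here. Stability
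is proved only for radial perturbations.
\end{remark}

\textbf{Difficulties and proof strategy.}
We first describe the mechanism informally. Put a mass $2\pi m$ on a ring of radius
$R$, along a ridge of $v$. Suppose that the effective sensitivity $K=mS(v)$ is
large. The cells then stay on the ridge, and the slopes on its two sides balance,
so that $rv_r\approx\pm\frac m2$. The signal diffuses into the crater inside the
ridge and fills it, and the ridge moves inward. Formally, the limit $K=\infty$ is
a supercooled Stefan problem with the solution $R^2=(4\log2)(T-t)$.

Each time $R$ is halved, $v$ rises by an amount of order $m$. The damping removes a
fraction $O(bmK)$ of the mass, while $\log S(v)$ increases by about $mS'/S$. Thus
$K$ stays above a multiple of $S'/(bS)$. Cells also escape by diffusion. The
escaping fraction is about $K^{-cK}$, and \eqref{H1} makes this much smaller than
$m$. The collapse can therefore continue through infinitely many scales.

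The main difficulty is to keep the ring thin. Its interior is governed by the full
one-dimensional Keller--Segel system, and we have no description of that dynamics.
We use instead a local form of the Lyapunov functional of \cite{NSY}, written in
the mass variable $M$ of \cite{JL}. Its leading part is
\[
\theta^2+M(1-M),\qquad \theta=\frac{rv_r}{m}+M-\frac12 ,
\]
which is nonnegative and measures the thickness of the ring. We integrate it
against a backward heat kernel, as in the monotonicity formulas of
\cite{GK,Struwe}. The balance of slopes says that $\theta$ almost vanishes on the
ring. A Poincar\'e inequality then turns approximate monotonicity into decay.
Away from the ring, comparison arguments suffice.

Section \ref{sec2} collects linear estimates. In Section \ref{sec3} we state the
conditions that describe a thin ring and derive their first consequences. Sections
\ref{sec4} and \ref{sec5} improve these conditions near the ring and away from it.
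Both theorems are proved in Section \ref{sec6}.

\section{Preliminaries}\label{sec2}
We use the local maximum, $L^q$ and Schauder estimates for linear parabolic
equations \cite{LSU}, in the interior and up to the Neumann boundary or the initial
time. The following local theory is standard \cite{Amann,LSU}. It does not depend
on the sign of $\chi$.

\begin{lemma}\label{local}
Let $\chi\in C^\infty([0,\infty))$. For nonnegative data in
$C^0(\overline\Omega)\times W^{1,\infty}(\Omega)$, problem \eqref{model} has a
unique maximal classical solution. It is smooth for $0<t<T_{\max}$, and it is
positive or radial if the data are. If $T_{\max}<\infty$, then
\begin{equation}\label{ext}
\limsup_{t\nearrow T_{\max}}
\bigl(\|u(t)\|_{L^\infty}+\|v(t)\|_{W^{1,\infty}}\bigr)=\infty .
\end{equation}
For $0<t_1<T_{\max}$, the map from the data to
$(u,v)(t_1)\in C^3(\overline\Omega)^2$ is defined and continuous near the given
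data. If the data are smooth and constant near $\partial\Omega$, the solution is
smooth up to $t=0$.
\end{lemma}

Integration of the equations gives
$\int_\Omega u\le\max\{\int_\Omega u_0,\frac ab|\Omega|\}$, and then a uniform
bound for $\int_\Omega v$. The next two lemmas will be applied across the ring.

\begin{lemma}\label{oneD}
Let $1<q\le2$ and $0<T\le1$. If $f$ is a smooth solution of
$f_s=f_{zz}+(F_1)_z+F_0$ on $[-2,2]\times[-T,0]$, then, with norms taken over
$(-2,2)$,
\[
|f(0,0)|\le C_q\sup_s\bigl(\|f\|_q+\|F_0\|_q+\|F_1\|_q\bigr)
+\min\bigl\{\|f(\cdot,-T)\|_\infty,\;T^{-\frac12}\|f(\cdot,-T)\|_q\bigr\}.
\]
\end{lemma}
\begin{proof}
For a cutoff $\zeta$ with $\zeta(0)=1$,
\[
(\zeta f)_s-(\zeta f)_{zz}=(\zeta F_1-2\zeta'f)_z+\zeta''f-\zeta'F_1+\zeta F_0 .
\]
Apply Duhamel's formula on $\mathbb R$. The $L^{q'}$ norms of the heat kernel and
of its derivative are at most $t^{-\frac1{2q}}$ and $Ct^{-\frac12-\frac1{2q}}$.
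Both are integrable at $t=0$.
\end{proof}

\begin{lemma}\label{poincare}
Let $h>0$, $G(y)=h^{-1}e^{-(y-1)^2/(4h^2)}$ and $|y_0-1|\le Ah$. Every
$f\in C^1_c(\mathbb R)$ satisfies
\[
\int f^2G\le C_A\Bigl(h^2\int f_y^2G+f(y_0)^2\Bigr).
\]
\end{lemma}
\begin{proof}
By scaling we may take $h=1$. Let $\bar f$ be the mean of $f$ with respect to $G$.
The Gaussian Poincar\'e inequality bounds $\int(f-\bar f)^2G$ by $C\int f_y^2G$.
The Sobolev inequality on $\{|y-1|\le A+1\}$ then bounds $(f(y_0)-\bar f)^2$ by
$C_A\int f_y^2G$.
\end{proof}

The last lemma is needed only for the upper bound in Theorem \ref{thm2}.

\begin{lemma}\label{semigroup}
There is $C_*>0$, depending only on $\Omega$, with the following properties. The
Neumann heat semigroup satisfies
\[
\|e^{t\Delta}f\|_\infty\le C_*(1+t^{-1})\|f\|_1,\qquad
\|\nabla e^{t\Delta}f\|_\infty\le C_*(1+t^{-\frac12-\frac1q})\|f\|_q
\quad(1\le q\le\infty),
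\]
and $\|e^{t\Delta}\nabla\cdot F\|_\infty\le C_*(1+t^{-\frac12})\|F\|_\infty$ if
$F\cdot\nu=0$ on $\partial\Omega$. If $\|v_0\|_{C^2}\le1$ and
$\partial_\nu v_0=0$, then for $2\le q\le3$,
\begin{equation}\label{maxreg}
\int_0^te^{\frac{qs}2}\|\Delta v\|_q^q\,ds
\le C_*\Bigl(1+\int_0^te^{\frac{qs}2}\|u\|_q^q\,ds\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
The semigroup estimates follow from \cite[Lemma 1.3]{Wsemi}; the third is dual to
the $L^1$ gradient estimate given there. The function $z=e^{t/2}v-e^{-t}v_0$ has
zero initial and Neumann data and solves
\[
z_t=\Delta z-\tfrac12z+e^{t/2}u+e^{-t}(\Delta v_0+\tfrac12v_0).
\]
Maximal regularity \cite{HP} for $q=2$ and $q=3$, followed by interpolation, gives
\eqref{maxreg}.
\end{proof}

\section{Estimates for a thin ring}\label{sec3}
In Sections \ref{sec3}--\ref{sec5}, $\Omega=B_L(0)$, and $S=-\chi$ either satisfies
\eqref{H1}--\eqref{H2} or is a constant $\chi_0$. We consider a positive radial
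solution that is smooth on $\overline\Omega\times[0,T_{\max})$. Set
\[
V=v(0,t),\qquad \Sb=S(V),\qquad \Lambda=(\log\Sb)^{\frac1{10}},\qquad
\lambda=\frac{50\log\Sb}{\log\log\Sb},
\]
so that $\Lambda^{-\lambda}=\Sb^{-5}$. Let $\rho(t)$ be the smallest positive
radius at which $v(\cdot,t)=V(t)$. Define further functions by
\[
m=\int_0^{\Lambda\rho}ur\,dr,\qquad \int_0^Rur\,dr=\frac m2,\qquad
K=m\Sb,\qquad \delta=K^{-\frac14},\qquad P=\frac{rv_r}m .
\]
Thus $2\pi m$ is the mass of the ring and $R$ is its radius.

Given a time $t_0$, we rescale by $r=Ry$ and $t=t_0+R^2s$. In the variables
$(y,s)$, the symbols $V,\Sb,\Lambda,\rho,m,R,K,\delta$ without an argument denote
the values at $t_0$. Put
\begin{gather*}
U=\frac{R^2u}m,\qquad W=\frac{v-V}m,\qquad \sigma=\frac{S(v)}{\Sb},\qquad
X(s)=\frac{R(t)}R,\\
p=yW_y,\qquad M=\int_0^yU\xi\,d\xi,\qquad \theta=p+M-\frac12,\qquad
J=yU_y-K\sigma Up .
\end{gather*}
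With $\cL=\partial_y^2-y^{-1}\partial_y$ we have $\cL M=yU_y$, and \eqref{model}
gives
\begin{gather}
U_s=\Delta U-K\nabla\cdot(\sigma U\nabla W)+aR^2U-bmU^2,\qquad
W_s=\Delta W+U-\frac{R^2v}m,\label{UW}\\
M_s=J+\int_0^y(aR^2U-bmU^2)\xi\,d\xi,\label{Meq}\\
p_s=\cL\theta-R^2p=\cL p+yU_y-R^2p.\label{peq}
\end{gather}

The following conditions involve three numbers $\alpha\in(0,\frac1{64}]$,
$\eta\in(0,\frac18]$ and $\Gamma\ge4$, which are fixed in \eqref{choice}, and a
large number $S_*$, which is fixed last. At $t=0$ we assume, in the variables
belonging to $t_0=0$:
\begin{enumerate}
\item[(I1)] $\Sb>S_*$, \ $\frac98R<\rho<3R$, \
$\rho^2(K+V/m)<\Sb^{-1/2}$, \ and $W<1$.
\item[(I2)] $|D^jU|<K^3\wy$ for $0\le j\le3$, and $|D^jW|<K^3$ for $1\le j\le3$.
\item[(I3)] $U<\Sb^{-5}\wy$ for $|y-1|\ge\delta^2$.
\item[(I4)] $\frac14<y^{-2}(p+M)<2$ and $p+M<\frac58$ on $[0,1]$, and
$|\theta|+y|\theta_y|<K^{-1}y^\alpha$ for $y\ge\frac9{10}$.
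\end{enumerate}
The conditions to be propagated are:
\begin{enumerate}
\item[(B0)] $8\lambda\le K\le(\log\Sb)^{12}$.
\item[(B1)] $\Sb\ge S_*$, \ $R\le\rho\le\Gamma R$, \ and
$\rho^2(K+V/m)\le\Sb^{-1/2}$.
\item[(B2)] $\rho'\le0$ and $|(\log m)'|+|(\log\Sb)'|\le\Sb^{-1/4}R^{-2}$.
\item[(B3)] $v\le V+Km$ and $|v_r|\le Km/R$ in $\Omega$, and
$\int_{|r-R|\le\delta R}P^2\,dr\le2\delta R$.
\item[(B4)] $\eta(r/R)^2\le P\le1$ for $r\le(1-\delta)R$.
\item[(B5)] $|P+\frac12|\le K^{-2\alpha}(r/R)^\alpha$ for $r\ge(1+\delta)R$.
\item[(B6)] $r^2|\Delta v|\le mK^{-2\alpha}(r/R)^\alpha$ for $r\ge\rho$.
\item[(B7)] $r^2u\le m\Sb^{-3}(r/R)^\alpha$ for $r\ge\Lambda\rho$.
\end{enumerate}

\begin{proposition}\label{prop}
There are absolute constants $\alpha,\eta,\Gamma$ such that the following holds for
all large $S_*$. Assume {\rm(I1)--(I4)} and strict inequalities in {\rm(B0)} at
$t=0$. Let $T_1$ be the supremum of all $T<T_{\max}$ such that {\rm(B0)--(B7)} hold
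on $[0,T]$. Then
\[
0<T_1\le\frac{\rho(0)^2}{2\eta}.
\]
If $T_1<T_{\max}$, then {\rm(B0)--(B7)} hold on $[0,T_1]$, and one of the
inequalities in {\rm(B0)} is an equality at $T_1$. The required size of $S_*$
depends on $a,b,L$ and the function $S$. In the constant case it does not depend on
$\chi_0$.
\end{proposition}

The proof ends in Section \ref{sec5}. Until then we assume (I1)--(I4), we assume
(B0)--(B7) on $[0,T]$, and we let $t_0\in[0,T]$ be arbitrary.

In this section and the next, $c,C,C_i$ are absolute constants. In particular, they
do not depend on $\alpha,\eta,\Gamma$. The letter $N$ denotes a fixed exponent that
may increase from line to line. We write $\eK$ for any quantity that is
$O(K^{-j})$ for every $j$, uniformly in the solution and in $t_0$. The implied
constants in $\eK$ may depend on all fixed parameters, but not on $\chi_0$. By
(B0), $K$ is as large as we wish when $S_*$ is large, and
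\[
\Lambda\le K^{\frac19},\qquad \log\Sb\le K^2,\qquad
\Sb^{-1}\le\exp(-K^{\frac1{12}}).
\]
Hence every negative power of $\Sb$ is an $\eK$. By (B1) and (B3), so are $m$,
$\rho$ and $R^2v/m$.

We first show that the ring moves at most at the parabolic rate.

\begin{lemma}\label{window}
There are absolute constants $\tau_0\in(0,1)$ and $C_1\ge1$ with the following
properties. Let $\tau=\min\{\tau_0,t_0/R^2\}$ and $-\tau\le s\le0$. Then
$m(t)/m$ and $\Sb(t)/\Sb$ equal $1+\eK$. We have $|\sigma|\le2$ everywhere and
$\sigma=1+\eK$ for $y\le K^2$. The first two derivatives of $\sigma$ with respect
to $W$ are $\eK$. Moreover,
\begin{gather}
\int_I\theta^2\,dy\le C(|I|+\delta)\quad\text{for every interval }
I\subset[\tfrac12,\tfrac32],\label{morrey}\\
|X(s)-1|\le C_1(\delta+|s|^{\frac12})\le\tfrac1{10}.\label{holder}
\end{gather}
\end{lemma}
\begin{proof}
Let $-1\le s\le0$ and $t\ge0$. Since $\rho$ is nonincreasing, (B1) gives
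$X(s)\ge1/\Gamma$. Integration of (B2) proves the claims about $m$ and $\Sb$.

The claims about $\sigma$ are trivial if $S$ is constant. Otherwise, for large
arguments $S$ is increasing and $1/\log S$ is $1$-Lipschitz. Hence
$S(v)/S(V(t))=1+\eK$ wherever $|v-V(t)|\le K^4m$. Together with (B3), this gives the
two bounds for $\sigma$. By \eqref{H2}, its derivatives with respect to $W$ are
$O(m(\log\Sb)^2)$ and $O(m^2\Sb)$, and both are $\eK$.

On $[\frac12,\frac32]$ we have $0\le M\le2$. By (B4) and (B5), $|p|\le2$ there
outside the layer $|y-X|\le\delta(t)X$. The integral over this layer is controlled
by (B3). This proves \eqref{morrey}.

Let $I\subset[\frac12,\frac32]$ be an interval with $|I|\ge\delta/8$, and let
$\psi\ge0$ be a fixed bump function of height one rescaled to $I$. By \eqref{peq}
and \eqref{morrey},
\begin{equation}\label{bump}
\Bigl|\frac d{ds}\int p\psi\Bigr|
=\Bigl|\int\theta\bigl(\psi_{yy}+(\psi/y)_y\bigr)-R^2\int p\psi\Bigr|
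\le\frac C{|I|}.
\end{equation}
Suppose that $|X(s)-1|\ge4d$ with $3\delta\le d\le\frac1{10}$. Take
$I=[1+2d,1+3d]$ if $X(s)>1$, and $I=[1-3d,1-2d]$ otherwise. By (B4) and (B5), one
of $p(\cdot,s)$ and $p(\cdot,0)$ is nonnegative on $I$, and the other is at most
$-\frac14$. Then \eqref{bump} gives $d^2\le C|s|$. This proves \eqref{holder} for
small $\tau_0$.
\end{proof}

We call $[-\tau,0]$ the \emph{window} at $t_0$. If $\tau<\tau_0$, the window begins
at $t=0$, and (I1)--(I4) take the place of parabolic smoothing. Since $t_0$ is
arbitrary, an estimate proved at $s=0$ holds throughout the window with $y$
replaced by $y/X(s)$, up to a bounded factor.

\begin{lemma}\label{poly}
The $C^{2,\frac12}$ norm of $U(\cdot,0)$ on a unit ball centered at radius $y$,
intersected with the rescaled disk, is at most $K^N\wy$.
\end{lemma}
\begin{proof}
The drift $K\sigma\nabla W$ in \eqref{UW} is bounded by $CK^2$, and $M\le2$ for
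$y\le K$ by (B7). Apply the local maximum estimate on cylinders of radius $K^{-2}$,
where the drift is bounded after scaling. This gives $U\le CK^4$ for $y\le K/2$.
Here (I2) is used if the cylinder meets $t=0$. In view of (B7), we obtain
$U\le K^N\wy$ on the window.

We now apply the estimates for the heat operator on nested cylinders with radii
between $2$ and $1$, again with (I2) if $\tau<\tau_0$. The bounds for $U$ and
$\nabla W$ give $C^{\frac12,\frac14}$ bounds for $\nabla W$ and for $U$. These give
such bounds for $D^2W$, $W_s$ and $\nabla U$, and finally for $D^2U$. Each step
costs a power of $K$. The estimates for $U$ are linear in $U$, so they preserve the
factor $\wy$.
\end{proof}

\begin{lemma}\label{tails}
Let $C_2=2C_1+4$. At $s=0$ we have $M=\eK$ for $y\le1-C_2\delta$, and $M=1+\eK$ for
$1+C_2\delta\le y\le K$. Moreover,
\[
U+|\nabla U|+|D^2U|\le\eK\wy\qquad\text{for }|y-1|\ge C_2\delta .
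\]
\end{lemma}
\begin{proof}
Put $\tau_1=\min\{\tau,\delta^2\}$, $s'=s+\tau_1$ and
$y_\pm=1\pm(C_2-1)\delta$, and let $-\tau_1\le s\le0$. By \eqref{holder} and (B4),
$\sigma p\ge\frac12\eta y^2$ for $y\le y_-$. Since $M_y\ge0$, equation \eqref{Meq}
gives
\[
M_s\le\cL M-\tfrac12K\eta yM_y+M\qquad(0<y<y_-).
\]
By comparison and Lemma \ref{poly},
\[
M\le e^{s'}\Bigl(K^Ny^2e^{-K\eta s'}+2e^{K\eta(y^2-y_-^2)/4}\Bigr).
\]
If $\tau_1<\delta^2$, then (I3) allows us to replace $K^N$ by $\Sb^{-4}$. Since
$K\delta^2=K^{1/2}$, the first assertion follows in both cases.

Next let $Y=2\Gamma\Lambda$ and $Q(y,s)=M(Y,s)-M(y,s)$. By (B7), Lemma \ref{poly}
and interpolation, $|J(Y,s)|\le\eK$. On $[y_+,Y]$ we have $Q_y\le0$, and
$\sigma p\le-\frac14$ by (B5). With $\beta=K/(8Y)$, it follows that
\[
Q_s\le Q_{yy}+\beta Q_y+Q+\eK .
\]
Since $Q\le2$ and $Q(Y,s)=0$, comparison gives
\[
Q\le e^{s'}\Bigl(2e^{-\beta(y-y_+)}+2e^{\beta(Y-y)/2-\beta^2s'/4}+\eK s'\Bigr).
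\]
If $\tau_1<\delta^2$, the middle term may be replaced by $\Sb^{-4}$. We have
$\beta Y=K/8$, $\beta\delta\ge K^{3/5}$ and hence $\beta^2\delta^2\ge K^{6/5}$.
Thus $Q(y,0)=\eK$ for $y\ge1+C_2\delta$. The second assertion follows from
$M(\Lambda\rho/R,0)=1$ and (B7).

The last assertion follows by interpolating between Lemma \ref{poly} and these
$L^1$ bounds, or (B7) for large $y$.
\end{proof}

We can now compute how the parameters evolve. Set
$\cN(t_0)=\int_{1/2}^{3/2}U(y,0)^2y\,dy$.

\begin{lemma}\label{rates}
We have $p(y,0)\le Cy^2$ for $y\le1-\delta$. There is an absolute constant
$C_3\ge2$ such that
\begin{equation}\label{speed}
\eta\le\frac{R^2V'}m\le C_3,\qquad 1+\frac\eta4\le\frac\rho R\le C_3,\qquad
\eta\le-\rho\rho'\le C_3 .
\end{equation}
Moreover,
\begin{equation}\label{mass}
\frac{R^2m'}m=aR^2-m(b\cN+\eK),\qquad cK^{\frac14}\le\cN\le K^N.
\end{equation}
\end{lemma}
\begin{proof}
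By \eqref{peq}, the function $q=p/y^2$ solves the radial heat equation in
$\mathbb R^4$ in the form
\[
q_s=q_{yy}+\frac3yq_y-R^2q+\frac{U_y}y .
\]
On the window and for $y\le\frac34$, the source $U_y/y$ is $\eK$. Also
$0\le q\le2y^{-2}$, which is locally integrable in $\mathbb R^4$. The local maximum
estimate, with (I4) if $\tau<\tau_0$, gives $q(y,0)\le C$ for $y\le\frac12$.
Together with (B4), this proves the first assertion. At $s=0$ we obtain
\[
\frac{R^2V'}m=W_s(0,0)=2q(0,0)+\eK\in[2\eta-\eK,\,C].
\]

Integrating $W_y=p/y$ and using (B3)--(B5), we find at $s=0$ that
\begin{equation}\label{profile}
\begin{gathered}
\tfrac12\eta y^2\le W(y)\le Cy^2\qquad(y\le1-\delta),\\
W(y)=W(1-\delta)-\tfrac12\log y+o(1)\qquad(1-\delta\le y\le K),
\end{gathered}
\end{equation}
where $o(1)\to0$ as $K\to\infty$. Hence $\log(\rho/R)=2W(1-\delta)+o(1)$, which
gives the bounds for $\rho/R$. Differentiation of $v(\rho,t)=V$ yields
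\[
-\rho\rho'=\frac{\rho^2}{R^2}\,\frac{W_s(0,0)-W_s(\rho/R,0)}{-p(\rho/R,0)} .
\]
The denominator is $\frac12+o(1)$ by (B5). Also $W_s(\rho/R,0)=o(1)$ by (B6) and
Lemma \ref{tails}. This proves \eqref{speed}.

At $y=\Lambda\rho/R$, both $U$ and $|U_y|$ are at most $K^N\Sb^{-3/2}=m\eK$, by
(B7), Lemma \ref{poly} and interpolation. When we differentiate the definition of
$m$ and use \eqref{Meq}, the boundary terms are therefore $m\eK$. By Lemma
\ref{tails}, this gives the identity in \eqref{mass}. The bounds for $\cN$ follow
from Lemmas \ref{poly} and \ref{tails} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Estimates with Gaussian weights}\label{sec4}
By \eqref{morrey}, the integral of $\theta^2+|M(1-M)|$ across the ring is
$O(\delta)$. The central step of the proof is to gain a power of $\delta$.

\begin{lemma}\label{energy}
There is an absolute constant $\mu\in(0,\frac14]$ such that at $s=0$,
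\[
\int_{|y-1|\le4C_2\delta}\bigl(\theta^2+|M(1-M)|\bigr)\,dy\le\delta^{1+\mu}.
\]
\end{lemma}
\begin{proof}
We work on $[\frac12,\frac32]\times[-\tau,0]$. There $U$, $|p|$ and $|J|$ are at
most $K^N$, and $M(1-M)\ge-\eK$. Let $\Sigma=\{|y-X(s)|<2C_2\delta\}$. By Lemma
\ref{tails}, the functions $U$, $U_y$, $J$ and $M(1-M)$ are $\eK$ outside $\Sigma$,
and $\int_\Sigma M_y=1+\eK$.

\emph{Step 1. The local energy identity.} Define
\[
e=\frac{\theta^2+M(1-M)}{2y}+\frac yK(U\log U-U+1).
\]
Since $\theta-M+\frac12=p$, we have
$\frac12\partial_s(\theta^2+M(1-M))=\theta p_s+pM_s$. The definition of $J$ gives
\[
\frac{pJ}y-\frac{JU_y}{KU}=-\frac{J^2}{KyU}+(1-\sigma)\frac{pJ}y .
\]
Using \eqref{UW}--\eqref{peq}, we obtain
\begin{equation}\label{identity}
e_s+\frac{\theta_y^2}y+\frac{J^2}{KyU}
=\Bigl(\frac{\theta\theta_y}y+\frac{J\log U}K\Bigr)_y+\eK .
\end{equation}
Let $\delta\le\ell\le1$ and $h=(\ell^2-s)^{1/2}$, and let $G$ be as in Lemma
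\ref{poincare}. Then $G_s+G_{yy}=0$. Fix a cutoff $\zeta$ supported in
$(\frac12,\frac32)$ and equal to one on $[\frac34,\frac54]$. Put
\[
\varphi=\zeta^2G,\qquad E=\int e\varphi\,dy,\qquad
D=\int\Bigl(\frac{\theta_y^2}y+\frac{J^2}{KyU}\Bigr)\varphi\,dy .
\]
We have $|\varphi_s|+\varphi_y^2/\varphi\le Ch^{-3}$ and
$|\varphi_s+\varphi_{yy}|\le C$. By \eqref{holder}, $|y-1|\le Ch$ on $\Sigma$, so
$\varphi\ge c/h$ there. Since $U\le K^N$ and $\int U\le C$, we also have
\begin{equation}\label{entropy}
\frac1K\int_{1/2}^{3/2}\bigl(1+U+U\log^2U\bigr)\,dy\le K^{-\frac34}=\delta^3 .
\end{equation}

\emph{Step 2. The balance of slopes.} The definition of $J$ gives
$pM_y=K^{-1}y(yU_y-J)+\eK$. Let $g=1$ or $g=y-X$. We integrate the term containing
$U_y$ by parts and apply the Cauchy--Schwarz inequality to the term containing $J$.
This gives
\begin{equation}\label{balance}
\Bigl|\int_\Sigma g\,pM_y\Bigr|
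\le\frac CK+C\sup_\Sigma|g|\Bigl(\frac{hD}K\Bigr)^{\frac12}.
\end{equation}
Since $\int_\Sigma(M-\frac12)M_y=\eK$, the case $g=1$ bounds the mean of $\theta$
with respect to $M_y\,dy$. The oscillation of $\theta$ on $\Sigma$ is at most
$C(\delta hD)^{1/2}$. Hence
\begin{equation}\label{trace}
\sup_\Sigma|\theta|\le CK^{-1}+C(\delta hD)^{\frac12}.
\end{equation}
Integration by parts gives
$\frac12\int_\Sigma M(1-M)=\int_\Sigma(y-X)(\theta-p)M_y+\eK$. By \eqref{balance}
and \eqref{trace},
\begin{equation}\label{thick}
\int_{1/2}^{3/2}|M(1-M)|\,dy\le CK^{-1}+C\delta^{\frac32}(hD)^{\frac12}.
\end{equation}

\emph{Step 3. Decay.} Multiplying \eqref{identity} by $\varphi$ and integrating,
we find
\[
E'+D=\int\frac{\theta^2}2
\Bigl(\frac{\varphi_s+\varphi_{yy}}y-\frac{\varphi_y}{y^2}\Bigr)
+\int\Bigl(e-\frac{\theta^2}{2y}\Bigr)\varphi_s
-\frac1K\int J\varphi_y\log U+\eK .
\]
The first integral is at most $C/h$, by \eqref{morrey} on intervals of length $h$.
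By \eqref{entropy} and \eqref{thick}, the second is at most
$C\delta^3h^{-3}+C\delta^{3/2}h^{-5/2}D^{1/2}$. By Young's inequality and
\eqref{entropy}, the third term is at most $\frac14D+C\delta^3h^{-3}$. Therefore
\begin{equation}\label{mono}
E'+\tfrac12D\le Ch^{-1}+C\delta^3h^{-5}.
\end{equation}
Apply Lemma \ref{poincare} to $\zeta\theta$ with $y_0=X$. Together with
\eqref{morrey}, \eqref{entropy}, \eqref{trace} and \eqref{thick}, this gives
\[
E\le Ch^2D+Ch^2+C\delta^3h^{-3}.
\]
Thus there is an absolute $\mu\in(0,\frac14]$ such that
\[
(h^{-2\mu}E)'=h^{-2\mu}\bigl(E'+\mu h^{-2}E\bigr)
\le Ch^{-2\mu}\bigl(h^{-1}+\delta^3h^{-5}\bigr).
\]

We claim that $h^{-2\mu}E\le C$ at $s=-\tau$. If $\tau=\tau_0$, this follows from
\eqref{morrey} and \eqref{entropy}. Otherwise $s=-\tau$ corresponds to $t=0$. Then
(I3) and (I4) give $\int|M(1-M)|\le C\delta^2$ and $|\theta|\le C|y-X|+C/K$, so
that $E\le Ch$.

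Integration over the window now yields $E(0)\le C\ell^{2\mu}+C\delta^3\ell^{-3}$.
Take $\ell=\delta^{3/(3+2\mu)}$, which exceeds $4C_2\delta$ for large $K$. Since
$\varphi(y,0)\ge c/\ell$ for $|y-1|\le\ell$, the integral in the statement is at
most
\[
C\ell^{1+2\mu}=C\delta^{1+\frac{4\mu}{3+2\mu}}\le\delta^{1+\mu}. \qedhere
\]
\end{proof}

The same dissipation controls the mass removed by the logistic term. It is
essential that the next bound is linear in $K$.

\begin{lemma}\label{loss}
We have $\log m(t_0-\tau R^2)-\log m(t_0)\le CbKm$.
\end{lemma}
\begin{proof}
Take $\ell=1$ in the preceding proof. Then \eqref{mono} gives
$\int_{-\tau}^0D\,ds\le C$. Put $n=\int_\Sigma U^2y$ and
$F=\int_\Sigma yU_y^2/U$. Multiply $yU_y=J+K\sigma Up$ by $U_y/U$, integrate by
parts and use $p_y=\theta_y-yU$. This gives
\[
F=\int_\Sigma\frac{JU_y}U+Kn-K\int_\Sigma U\theta_y+\eK
\le C(KDF)^{\frac12}+Kn+CK(nD)^{\frac12}+1 .
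\]
Hence $F\le CK(n+D)+2$. On the other hand,
\[
n\le2\sup_\Sigma U\le2\int_\Sigma|U_y|+1\le CF^{\frac12}+1 .
\]
It follows that $n\le C(K+D)$. Since $\cN(t)\le2n(s)+1$, we obtain
$\int_{-\tau}^0\cN\,ds\le CK$. Now integrate \eqref{mass} over the window.
\end{proof}

We next convert Lemma \ref{energy} into pointwise information.

\begin{lemma}\label{pointwise}
At $s=0$ we have $\int_{|y-1|\le\delta}p^2\le\delta$, and $|p|\le K^{1/2}$ for
$|y-1|\le C_2\delta$. Moreover,
\[
\bigl|p+\tfrac12\operatorname{sgn}(y-1)\bigr|\le\delta^{\frac\mu4}
\qquad\text{for }\tfrac12\delta\le|y-1|\le C_2\delta .
\]
\end{lemma}
\begin{proof}
Let $H$ be the indicator function of $\{y>X(s)\}$, and put
\[
f=p+\tfrac12\operatorname{sgn}(y-X(s))=\theta-(M-H).
\]
Since $M(X(s),s)=\frac12+\eK$ and $M$ is increasing, $|M-H|\le3|M(1-M)|$. By Lemma
\ref{energy} at earlier times and \eqref{holder},
\begin{equation}\label{fsmall}
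\int_{|y-1|\le2C_2\delta}\bigl(f^2+|M-H|\bigr)\le C\delta^{1+\mu}
\qquad\bigl(-\min\{\tau,\delta^2\}\le s\le0\bigr).
\end{equation}
This implies the first assertion.

Suppose that $|X(s)-1|>\delta/8$ for such an $s$. Apply \eqref{bump} on an interval
of length $\delta/8$ between $1$ and $X(s)$. By \eqref{fsmall}, the values of
$\int p\psi$ at times $s$ and $0$ differ by at least $c\delta$, so
$|s|>c_1\delta^2$ for some absolute $c_1\in(0,\frac1{256}]$. Hence
$|X(s)-1|\le\delta/8$ on $[-\tau_2,0]$, where $\tau_2=\min\{\tau,c_1\delta^2\}$.

Let $\delta/2\le|y_0-1|\le C_2\delta$, and consider the cylinder
$|y-y_0|\le\delta/8$, $-\tau_2\le s\le0$. It stays at distance at least $\delta/4$
from $X(s)$. By \eqref{fsmall} and the monotonicity of $M$, we have
$|M-H|\le C\delta^\mu$ there. In the variable $z=16(y-y_0)/\delta\in[-2,2]$, it
follows that
\[
\|f\|_{2}\le C\delta^{\frac\mu2},\qquad\|\delta U\|_{1}\le C\delta^\mu,\qquad
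\|\delta U\|_\infty\le K^N .
\]
Thus $\|\delta U\|_q\le\delta^{\mu/2}$ for a fixed $q>1$ close to $1$. On this
cylinder, \eqref{peq} reads
\[
f_s=f_{yy}+(yU-f/y)_y-U-f/y^2-R^2p .
\]
Apply Lemma \ref{oneD} in the variables $z$ and $256s/\delta^2$. If
$\tau_2<c_1\delta^2$, use that $|f|\le C/K$ at the initial time, by (I3) and (I4).
We obtain $|f(y_0,0)|\le C_q\delta^{\mu/2}\le\delta^{\mu/4}$.

Finally, the same equation holds with $p$ in place of $f$ around any $y_0$ with
$|y_0-1|\le C_2\delta$. There $\|p\|_2+\|\delta U\|_1\le C$, so
$\|\delta U\|_q\le K^{1/4}$ for $q$ close to $1$. Also $|p|\le2$ at $t=0$. Lemma
\ref{oneD} gives $|p(y_0,0)|\le K^{1/2}$.
\end{proof}

\section{Estimates away from the ring}\label{sec5}
The constants $\mu$ and $C_3$ do not depend on $\alpha,\eta,\Gamma$. We may
therefore fix
\begin{equation}\label{choice}
\alpha=\frac\mu{64},\qquad\Gamma=2C_3,\qquad
\eta=\frac{C_3}{8\Gamma^2(e^{C_3}-1)} .
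\end{equation}
Then $\delta^{\mu/4}=K^{-4\alpha}$. From now on $c$ and $C$ may depend on these three
numbers.

We return to the variables $(r,t)$, so that
$\cL=\partial_r^2-r^{-1}\partial_r$. By (B2), the logarithmic derivatives of $m$,
$\Sb$, $K$ and $\lambda$ are all $\eK\rho^{-2}$. The contraction
$-\rho\rho'\ge\eta$ will absorb these errors in each comparison below.

\begin{lemma}\label{slope}
On $[0,T]$ we have
\begin{alignat*}{2}
2\eta(r/R)^2\le P&\le\tfrac34&&\qquad\text{for }r\le(1-\tfrac\delta2)R,\\
|P+\tfrac12|&\le CK^{-4\alpha}(r/R)^\alpha&&\qquad\text{for }r\ge(1+\tfrac\delta2)R .
\end{alignat*}
\end{lemma}
\begin{proof}
Put $r_\pm=(1\pm C_2\delta)R$. By Lemma \ref{pointwise}, it suffices to treat
$r\le r_-$ and $r\ge r_+$. We have
\[
P_t-\cL P=\frac{ru_r}m-\Bigl(1+\frac{m'}m\Bigr)P .
\]
Let $\xi=r^2/\rho^2$. For $r\le r_-$, Lemmas \ref{tails} and \ref{rates} bound the
right-hand side by $\eK\xi\rho^{-2}$ in absolute value. For any function $g$,
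\[
(\partial_t-\cL)g(\xi)=\xi\rho^{-2}\bigl(-2\rho\rho'g'(\xi)-4g''(\xi)\bigr).
\]
By \eqref{speed}, the functions
\[
\underline P=\frac{e^{C_3\xi}-1}{4(e^{C_3}-1)},\qquad
\overline P=\frac58+\frac\xi8
\]
are therefore a subsolution and a supersolution. Here $\xi\le1$, so
$2\eta(r/R)^2\le\underline P\le\xi/4$ and $\overline P\le\frac34$. The inequalities
$\underline P\le P\le\overline P$ hold at $r=0$. They hold at $r=r_-$ by Lemma
\ref{pointwise}, and at $t=0$ by (I1), (I3) and (I4). The first assertion follows
by comparison.

For $r\ge r_+$, the right-hand side is bounded by $\eK\rho^{-2}(r/\rho)^\alpha$.
Since $\cL r^\alpha<0$, the function $F=K^{-4\alpha}(\Gamma r/\rho)^\alpha$
satisfies
\[
F_t-\cL F\ge\tfrac12\alpha\eta\rho^{-2}F .
\]
We have $|P+\frac12|\le F$ at $r=r_+$ by Lemma \ref{pointwise}, and at $t=0$ by
(I3) and (I4). It also holds at $r=L$, because $P=0$ there and $\rho=\eK$.
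Comparison with $\pm F$ completes the proof.
\end{proof}

The mass of the ring will tend to zero, so cells left behind at earlier times could
eventually outweigh it. The next lemma shows that their density is too small to
affect the ring.

\begin{lemma}\label{far}
On $[0,T]$ we have
\begin{alignat*}{2}
r^2|\Delta v|&\le CmK^{-3\alpha}(r/R)^\alpha&&\qquad\text{for }r\ge\rho,\\
r^2u&\le Cm\Sb^{-4}(r/R)^\alpha&&\qquad\text{for }r\ge\Lambda\rho .
\end{alignat*}
\end{lemma}
\begin{proof}
On $\rho\le r\le L$ define
\[
B=\rho^{-\alpha}\Bigl(\bigl(r^2+2\rho^2/\eta\bigr)^{\frac\alpha2-1}
+L^{\alpha-4}r^2\Bigr).
\]
This function is comparable to $\rho^{-\alpha}r^{\alpha-2}$, and
\begin{equation}\label{Br}
|B_r|\le CB/r,\qquad B_r\le-cB/r\quad(r\le K\rho),\qquad B_r\ge cB/L\quad(r=L).
\end{equation}
For $k=2-\alpha$ and $d=(r^2+2\rho^2/\eta)^{1/2}$, \eqref{speed} gives
$(\partial_t-\Delta)d^{-k}\ge(2k-k^2)d^{-k-2}\ge0$. Since $\rho=\eK$, it follows
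that
\begin{equation}\label{Bt}
B_t-\Delta B\ge\tfrac12\alpha\eta\rho^{-2}B .
\end{equation}

The function $w=\Delta v$ satisfies $w_t-\Delta w+w=\Delta u$ and $w_r(L,t)=0$. By
Lemma \ref{tails}, $|\Delta u|\le\eK m\rho^{-2}B$ for $r\ge\rho$. To estimate $w$ at
$r=\rho$, recall that $\rho/R\ge1+\eta/4$. By \eqref{holder}, a backward cylinder
of fixed size around $(y,s)=(\rho/R,0)$ stays away from the ring. On it,
$p+\frac12$ is $O(K^{-4\alpha})$ by Lemma \ref{slope}, and $p_s-\cL p=\eK$. The
interior gradient estimate, with (I3) and (I4) if the cylinder meets $t=0$, gives
\[
|w(\rho,t)|\le CK^{-4\alpha}m\rho^{-2}.
\]
At $t=0$ we have $r^2|w|/m=y|\theta_y-yU|\le2K^{-1}y^\alpha$. Comparison with
$\pm K^{-3\alpha}mB$ proves the first assertion.

For the second, observe that $\cP u\le0$, where
\[
\cP\phi=\phi_t-\Delta\phi+S(v)v_r\phi_r
-\bigl(|S(v)\Delta v|+a+(S'(v))_-v_r^2\bigr)\phi .
\]
The negative part $(S')_-$ is bounded, so $a+(S'(v))_-v_r^2=\eK\rho^{-2}$ by (B3).
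By (B5), (B6) and Lemma \ref{window},
\begin{alignat}{2}
S(v)v_r\le-\frac K{4r},\qquad|S(v)\Delta v|&\le\frac{CK^{1-\alpha}}{r^2}
&&\qquad(\rho\le r\le K\rho),\label{near}\\
\frac{|S(v)v_r|}r+|S(v)\Delta v|&\le\frac{CK}{r^2}\Bigl(\frac r\rho\Bigr)^\alpha
&&\qquad(\rho\le r\le L).\label{all}
\end{alignat}
Put
\[
\phi_1=\Sb^{-4}mB,\qquad\phi_2=m\rho^{-2}(\rho/r)^\lambda .
\]
For $r\le K\rho$, \eqref{Br} and \eqref{near} give
$S(v)v_rB_r\ge|S(v)\Delta v|B$. For $r\ge K\rho$, the right-hand side of
\eqref{all} is at most $CK^{\alpha-1}\rho^{-2}$. Hence \eqref{Bt} gives
$\cP\phi_1\ge c\rho^{-2}\phi_1$ for all $r\ge\rho$.

For $r\le\Lambda\rho$, we use \eqref{near}, $\lambda\le K/8$ and
$\Lambda^2\le K^{2/9}$ to obtain
\[
\frac{\cP\phi_2}{\phi_2}\ge\frac{K\lambda/4-\lambda^2-CK^{1-\alpha}}{r^2}
-\frac{C\lambda}{\rho^2}\ge0 .
\]
For $r\ge\Lambda\rho$, \eqref{all} gives
$\cP\phi_2\ge-CK^2\rho^{-2}(r/\rho)\phi_2$. Since $\Lambda^{-\lambda}=\Sb^{-5}$,
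we have in this range
\begin{equation}\label{ratio}
(r/\rho)\phi_2\le C\Sb^4\Lambda^{3-\lambda}\phi_1=\eK\phi_1 .
\end{equation}
Thus $\cP(\phi_1+\phi_2)\ge0$ for $r\ge\rho$. By \eqref{Br} and \eqref{ratio},
$(\phi_1+\phi_2)_r>0$ at $r=L$. Also $u\le\phi_2$ at $r=\rho$ by Lemma \ref{tails},
and $u\le\phi_1$ at $t=0$ by (I3). Hence $u\le\phi_1+\phi_2$, and \eqref{ratio}
gives the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
At $t=0$, conditions (I1)--(I4) imply (B1) and (B3)--(B7) with a margin. They also
imply (B2) with a margin. Indeed, they directly give $q(0,0)\in(\frac15,2)$,
$W_s(\rho/R,0)=o(1)$ and the bounds for $U$ and $U_y$ that were used to compute
$V'$, $\rho'$ and $m'$ in Lemma \ref{rates}. The origin is a nondegenerate local
minimum of $v$, and $\rho$ is a simple zero of $v-V$. All the parameters are thus
$C^1$ functions near $t=0$, and $T_1>0$. By \eqref{speed}, $(\rho^2)'\le-2\eta$,
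which gives the upper bound for $T_1$.

Let $T_1<T_{\max}$. Then $u$ and $\Sb$ are bounded on $[0,T_1]$, and $m\ge1/\Sb$.
So $\rho$ has a positive limit at $T_1$. By \eqref{profile} and (B5), this limit is
the first positive zero of $v(\cdot,T_1)-V(T_1)$, the zero is simple, and the
minimum at the origin is nondegenerate. The parameters therefore extend as $C^1$
functions beyond $T_1$, and (B0)--(B7) hold on $[0,T_1]$.

We check that (B1)--(B7) hold at $T_1$ with a margin. For (B4)--(B7), this is the
content of Lemmas \ref{slope} and \ref{far}.

For (B1), \eqref{speed} shows that $\Sb$ is nondecreasing and $R<\rho<\Gamma R$.
The logarithmic derivative of $\rho^2(K+V/m)\Sb^{1/2}$ is at most
$(-2\eta+C/K)\rho^{-2}<0$.

For (B2), Lemma \ref{rates} and \eqref{H2} give $\rho'<0$ and
\[
R^2\bigl(|(\log m)'|+|(\log\Sb)'|\bigr)\le a\Sb^{-\frac12}+K^N\Sb^{-1}
\le\tfrac12\Sb^{-\frac14}.
\]

For (B3), the improved bounds for $v_r$ and $\int P^2$ follow from Lemmas
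\ref{rates}, \ref{pointwise} and \ref{slope}. By \eqref{profile}, $v\le V+Cm$ for
$r\le\rho$. For $r\ge\rho$, we have
\[
v_t-\Delta v\le u\le\eK mR^{-2}\le(V+m)' .
\]
Hence $v\le V+m$ there, by (I1) and comparison.

If both inequalities in (B0) were strict at $T_1$, all the conditions would hold
beyond $T_1$. This contradicts the definition of $T_1$.
\end{proof}

\section{Proofs of the main theorems}\label{sec6}
We first construct the initial data. Fix a smooth function $Z$ with $Z=\frac12y^2$
near $0$, $Z=\frac12$ for $y\ge\frac45$, and
$\frac12y^2\le Z\le\min\{y^2,\frac12\}$ on $[0,1]$. Fix a smooth nondecreasing
$\Theta$ with $\Theta=0$ on $(-\infty,-1]$ and $\Theta=1$ on $[1,\infty)$. Fix also
a smooth nonincreasing $\zeta_*$ with $\zeta_*=1$ on $[0,\frac L3]$ and $\zeta_*=0$
on $[\frac{2L}3,L]$. Given $K_*,m_*,R_*>0$ and a background $(u_*,v_*)$, put
$M_*(y)=\Theta(4K_*^{1/2}(y-1))$ and
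\begin{equation}\label{data}
u_0=u_*+\frac{m_*}{R_*r}M_*'\Bigl(\frac r{R_*}\Bigr),\qquad
v_0=v_*+m_*\zeta_*(r)\int_{r/R_*}^{L/R_*}\bigl(M_*-Z\bigr)\frac{dy}y .
\end{equation}
The integral equals $\frac12\log(L/r)$ for $r\ge2R_*$, and
$\frac12\log(L/R_*)+O(1)$ for $r\le2R_*$.

\begin{lemma}\label{init}
The data \eqref{data} are smooth, positive and constant near $\partial\Omega$, and
they satisfy {\rm(I1)--(I4)} and $K=(1+o(1))K_*$, in each of the following cases.
\begin{enumerate}
\item[\rm(1)] $S$ satisfies \eqref{H1}--\eqref{H2}. The background is fixed, smooth,
positive, radial, and constant near $0$ and near $\partial\Omega$. The number $V$ is
large, $K_*=(\log S(V))^2$, $m_*=K_*/S(V)$, and $R_*$ is determined by $v_0(0)=V$.
\item[\rm(2)] $S\equiv\chi_0$ is large, $u_*=v_*=e^{-\chi_0}$, $K_*=\log\chi_0$,
$m_*=K_*/\chi_0$ and $R_*=\chi_0^{-1/3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
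In case (1), $\log(L/R_*)=2(V-v_*(0))/m_*+O(1)$, so $R_*$ is smaller than any fixed
power of $1/\Sb$. In case (2), $R_*^2(K_*+V/m_*)=O(\chi_0^{-2/3}\log\chi_0)$. In
both cases,
\[
\log\frac\rho{R_*}=2\int_0^1Z\,\frac{dy}y+o(1),\qquad
\frac12\le2\int_0^1Z\,\frac{dy}y\le\frac{1+\log2}2 .
\]
The contribution of $u_*$ to $U$ and to its first three derivatives is at most
$\Sb^{-6}\wy$ on the whole rescaled disk. Hence $m=m_*(1+O(\Sb^{-5}))$ and
$|R/R_*-1|\le\frac14K_*^{-1/2}$. Also $W\le\int_0^1Z\,dy/y+o(1)<1$. This gives (I1)
and (I3). On the ring, $D^3U=O(K^2)$ and $D^3W=O(K)$, and (I2) follows.

Let $r_*>0$ be a fixed radius such that $\zeta_*=1$ and $v_*$ is constant for
$r\le r_*$. In that range,
\[
p+M=\frac{m_*}mZ\Bigl(\frac r{R_*}\Bigr)+\frac1m\int_0^ru_*\xi\,d\xi ,
\]
which gives (I4). For $r\ge r_*$ we have
$|\theta|+y|\theta_y|=O(1+(\|u_*\|_{C^0}+\|v_*\|_{C^2})/m)$. In both cases this is
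much smaller than $K^{-1}(r_*/R)^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Consider a smooth positive radial solution that satisfies (I1)--(I4) and
\begin{equation}\label{start}
24\lambda<K<\tfrac14(\log\Sb)^{12}
\end{equation}
at $t=0$. Put $\kappa=S'(V)/S(V)$. The derivative in \eqref{H1}, evaluated at $V$,
equals $100\kappa/\lambda$. So $\kappa/\lambda$ is as large as we wish when $S_*$
is large. We claim that on $[0,T_1)$,
\begin{equation}\label{trap}
16\lambda<K<\tfrac12(\log\Sb)^{12}.
\end{equation}
Suppose that $t_0$ is the first time at which this fails.

If $K=\frac12(\log\Sb)^{12}$ at $t_0$, note that $aR^2\le m\eK$ by (B1) and
$V\ge1$. Lemma \ref{rates} and \eqref{H2} then give
\[
\frac{R^2K'}K\le m\bigl(C_3(\log\Sb)^2+1-cbK^{\frac14}\bigr)<0 .
\]
Since $\Sb$ is increasing, this is impossible.

Suppose instead that $K=16\lambda$ at $t_0$. On the window at $t_0$, the ratio
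$K/\lambda$ changes by a factor $1+\eK$. By \eqref{start}, the window does not reach
$t=0$, so $\tau=\tau_0$. We have
\[
\log\frac K\lambda=\log m+\log\frac\Sb\lambda,\qquad
\Bigl(\log\frac\Sb\lambda\Bigr)'\ge\frac12\kappa V' .
\]
By \eqref{speed} and Lemma \ref{loss}, the increment of $\log(K/\lambda)$ over the
window is at least
\[
m\bigl(c\inf\kappa-CbK\bigr)=m\bigl(c\inf\kappa-16Cb\lambda\bigr)>0,
\]
where the infimum is taken over the window. Then $K<16\lambda$ at an earlier time,
which is again impossible. This proves \eqref{trap}.

Proposition \ref{prop} now gives
\[
T:=T_{\max}=T_1\le\frac{\rho(0)^2}{2\eta}<\infty .
\]
If $\rho$ had a positive limit at $T$, then $V$ would be bounded by \eqref{speed},
and $K$ would be bounded by (B0). Lemma \ref{poly} and (B3) would then contradict
\eqref{ext}. Hence $\rho\to0$, and
\[
2\eta(T-t)\le\rho^2\le2C_3(T-t).
\]
By \eqref{speed}, $\frac d{dt}\Sb=\kappa\Sb V'$ is comparable to $\kappa K/(T-t)$,
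and $1\le\kappa K\le(\log\Sb)^{14}$. Integration gives
\[
\Sb=|\log(T-t)|^{1+o(1)},\qquad K=|\log(T-t)|^{o(1)},\qquad
m=|\log(T-t)|^{-1+o(1)} .
\]
The definition of $R$ and Lemma \ref{poly} give
$mR^{-2}\le\|u\|_{L^\infty}\le K^NmR^{-2}$. This proves (i). Since $K\to\infty$,
Lemma \ref{tails} proves (ii).

Away from the origin, (B5), (B7) and the $L^1$ bound for $v$ give
$u+v\le C(T-t)^{-\alpha/2}$. Thus $u$ and $v$ belong to $L^5$ in space and time
there. Local $L^5$ estimates for the second equation bound $v$ and $\nabla v$. The
local maximum estimate for the first equation then bounds $u$. This proves (iii).

It remains to find $\mathcal B$. Let it be the interior, in $\mathcal X$, of the set
of data for which blow-up occurs with (i)--(iii). Take data from Lemma
\ref{init}(1). They satisfy (I1)--(I4) and \eqref{start}. These conditions are open
in $C^3(\overline\Omega)^2$ among positive radial pairs, so they hold at a small
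time $t_1>0$. By Lemma \ref{local}, they hold at $t_1$ for all nearby data in
$\mathcal X$. Starting the argument above at $t_1$, we conclude that the data
\eqref{data} belong to $\mathcal B$. As $V\to\infty$,
\[
\|u_0-u_*\|_{L^1}=2\pi m_*\to0,\qquad
\|v_0-v_*\|_{W^{1,2}}^2=O\Bigl(m_*^2\log\frac L{R_*}\Bigr)=O(m_*V)\to0 .
\]
The admissible backgrounds are dense in $\mathcal X$ for the norm of
$L^1\times W^{1,2}$. Hence so is $\mathcal B$.
\end{proof}

For constant sensitivity nothing compensates for the loss of mass, and the ring
eventually leaves the range (B0). We count the scales that it crosses before then.

\begin{proof}[Proof of Theorem \ref{thm2}]
In this proof, constants may depend on $a$, $b$ and $\Omega$, but not on $\chi_0$.

\emph{Lower bound.} Take the data of Lemma \ref{init}(2). They satisfy
\[
\|u_0\|_{C^0}+\|v_0\|_{C^2}\le C\chi_0^{-\frac13}(\log\chi_0)^{\frac32}\le1
\]
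and $16\lambda<K(0)<(\log\chi_0)^{12}$ for large $\chi_0$. The solution is global by
\cite{OTYM}, or by the upper bound below. By Proposition \ref{prop}, equality holds
in (B0) at a time $T_1\le C\chi_0^{-2/3}$. Since $m'\le am$ by \eqref{mass}, we have
$K\le2\log\chi_0$ on $[0,T_1]$. Hence $K(T_1)=8\lambda$, and
$m(T_1)\le\frac12m(0)$.

Starting from $T_1$, cover $[0,T_1]$ by $n$ consecutive windows. All except possibly
the one containing $t=0$ have $\tau=\tau_0$. By Lemma \ref{loss}, $\log m$ decreases
by at most $C(\log\chi_0)^2/\chi_0$ on each window. Therefore
\[
n\ge\frac{c\,\chi_0}{(\log\chi_0)^2}.
\]
By \eqref{speed}, $\rho$ decreases by a fixed factor on each window with
$\tau=\tau_0$. Thus $R(T_1)\le e^{-c(n-1)}$, and
\[
\|u(T_1)\|_{L^\infty}\ge\frac{m(T_1)}{R(T_1)^2}\ge\chi_0^{-1}e^{2c(n-1)} .
\]
This proves the lower bound.

\emph{Upper bound.} We use maximal regularity as in \cite{YCJZ}, with an exponent
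close to one. Let
\[
\varepsilon=\frac b{2(1+C_*)\chi_0}\le\frac12,\qquad q=2+\varepsilon .
\]
Testing the first equation with $u^\varepsilon$ and using Young's inequality, we
obtain
\[
\frac d{dt}\int_\Omega u^{1+\varepsilon}+\frac q2\int_\Omega u^{1+\varepsilon}
\le\varepsilon\chi_0\int_\Omega\bigl(u^q+|\Delta v|^q\bigr)
-\frac b2\int_\Omega u^q+C .
\]
Multiply by $e^{qt/2}$, integrate in time and apply \eqref{maxreg}. By the choice of
$\varepsilon$, the terms containing $u^q$ cancel. Hence
$\|u(t)\|_{1+\varepsilon}\le C$.

Let $T<T_{\max}$ and $A=\max\{1,\sup_{[0,T]}\|u\|_\infty\}$. In Duhamel's formula
for $v$, use the $L^\infty$ bound for $u$ when $t-s\le A^{-1-\varepsilon}$, and the
$L^{1+\varepsilon}$ bound otherwise. Lemma \ref{semigroup} gives
\[
\|\nabla v(t)\|_\infty\le CA^{\frac{1-\varepsilon}2}\qquad(0\le t\le T).
\]
Duhamel's formula for $u$ on $[\max\{0,t-h\},t]$, with $0<h\le1$, then yields
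\[
A\le1+Ch^{-1}+C\chi_0h^{\frac12}A^{1+\frac{1-\varepsilon}2}+ahA .
\]
Take $h=c\chi_0^{-2}A^{\varepsilon-1}$ with $c$ small. We obtain
$A^\varepsilon\le C\chi_0^2$, and hence $\log A\le C\chi_0\log\chi_0$. The bound
does not depend on $T$, and the proof is complete.
\end{proof}

\end{document}
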